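# Gaussian fluctuations in local quantum unique ergodicity from approximate rotation invariance

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central limit theorem of Benigni and Lopatto for the mass of an eigenvector of a generalized Wigner matrix on a deterministic subspace. A Taylor expansion shows that the ensemble is almost invariant under infinitesimal rotations, and this invariance yields Stein's equation for the mass. The only random matrix inputs are the isotropic local law and the bound $\|H\|\le3$. No dynamics and no comparison with a Gaussian ensemble are used, and one argument covers the whole spectrum.

## 1. Introduction

A *generalized Wigner matrix* is an $N\times N$ Hermitian matrix $H$ with independent centered entries $h_{ab}$, $a\le b$, such that $s_{ab}=\mathbb E|h_{ab}|^2$ and the higher moments satisfy
$$\sum_b s_{ab}=1,\qquad s_{ab}\ge c/N,\qquad \mathbb E|\sqrt N h_{ab}|^p\le\mu_p\quad(p\in\mathbb N).$$
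Put $t_{ab}=\mathbb E h_{ab}^2$. In the real case ($\beta=1$), $H$ is real. In the complex case ($\beta=2$), $|t_{ab}|\le(1-c)s_{ab}$ for $a\ne b$. This includes the usual convention $t_{ab}=0$. Some such condition is implicit in [BL22], since a real symmetric matrix is also Hermitian.

Let $\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, and let $u_1,\dots,u_N$ be any measurable choice of orthonormal eigenvectors, real if $\beta=1$.

**Theorem 1.** *Let $0<\varepsilon\le1$ and $1\le k\le N^{1-\varepsilon}$. Let $q_1,\dots,q_k$ be deterministic orthonormal vectors, real if $\beta=1$. Let $g_1,\dots,g_k$ be independent standard real ($\beta=1$) or complex ($\beta=2$) Gaussians. For any $1\le i\le N$ put*
$$X=\frac1{\sqrt k}\sum_{\alpha=1}^k\big(N|\langle q_\alpha,u_i\rangle|^2-1\big),\qquad \xi=\frac1{\sqrt k}\sum_{\alpha=1}^k\big(|g_\alpha|^2-1\big).$$
*Then for every $n\in\mathbb N$,*
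$$|\mathbb EX^n-\mathbb E\xi^n|\le CN^{-\varepsilon/100},$$
*where $C$ depends only on $n,\varepsilon,c,(\mu_p)$. In particular, if $k\to\infty$, then $\sqrt{\beta/2}\,X\to\mathcal N(0,1)$ in the sense of moments.*

For $N^\varepsilon\le k\le N^{1-\varepsilon}$, the last assertion is the main theorem of Benigni and Lopatto [BL22, Theorem 1.2].

**Previous work.** For fixed $k$, Gaussian behavior was proved under moment matching in [KY, TV12], and without it in [BY], using Dyson Brownian motion. For Wigner matrices with constant variances, the central limit theorem is known for general observables in the bulk [CES22a, CES22b] and at the edge [BCLX]. A new analysis of the Dyson vector flow [BL26] treats finitely many projections for generalized Wigner matrices, and up to $N^{1/4-\varepsilon}$ projections of one eigenvector when the entries have smooth densities.

To my knowledge, [BL22] contains the only previous proof of its theorem in full generality. That proof analyzes three eigenvector moment flows and performs two four-moment comparisons of regularized observables, one of them inside a bootstrap on $k$. It also imports a dynamical overlap bound, a regularization of eigenvalues, and a level repulsion estimate from other papers.

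**What is new.** The contribution is the proof. For GOE and GUE, rotation invariance says that $\mathbb E[H,\nabla F(H)]=0$. We show that for generalized Wigner matrices and suitable $F$, this identity holds up to an error of about $N^{-1/2}$ (Proposition 6). Summing over rotations of the $q_\alpha$ gives the moment recursion of $\xi$, with an error of about $\sqrt{k/N}$.

The two auxiliary estimates, on overlaps (Proposition 3) and on gaps (Lemma 7), are proved here directly from the local law. Proposition 3 also gives the second theorem of [BL22]. As by-products, no lower bound on $k$ is needed and the exponent in the rate does not depend on $n$.

**Ideas taken from elsewhere.** Stein's method with infinitesimal rotations is used for Haar measure in [M]. Bourgade and Huang [BH] develop a related non-dynamical approach to eigenvalue statistics. Cumulant expansions and recursive moment estimates are as in [KKP, LS, HKR]. The cutoff in Section 3 comes from [TV11], Lemma 5 is a form of the "unmatched index" principle (see [SX]), and Lemma 7 follows the reduction in [NTV]. Bounding overlaps by self-improving two-resolvent estimates is due to [CES21]; see also [CES22b, CEH, ADXY, ER]. Our version is short partly because it works at the single scale $\operatorname{Im}z=N^{-1+2\kappa}$, even at the edge.

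## 2. Tools

Throughout, $N$ is large. We write $|x|$ for the Euclidean norm, $\|A\|$ for the operator norm and $\|A\|_{\rm HS}=(\operatorname{Tr}AA^*)^{1/2}$.

For deterministic $\Psi\ge0$, we write $Z\prec\Psi$ or $Z=O_\prec(\Psi)$ if
$$\|Z\|_{L^p}\le C_{p,\delta}N^\delta\Psi\quad\text{for all }p\ge1,\ \delta>0.$$
Such bounds are uniform in indices, spectral parameters and deterministic vectors and matrices, and over all ensembles with given $c,(\mu_p)$. They are preserved by sums, integrals, products, and maxima of $N^{O(1)}$ terms.

### 2.1. The input

Let $G(z)=(H-z)^{-1}$ and let $m(z)$ be the Stieltjes transform of the semicircle law. Thus $z+m=-1/m$ and $|m|\le1$. For any fixed $0<\kappa<1/10$, put $\eta=N^{-1+2\kappa}$. For $|\operatorname{Re}z|\le3$, $|\operatorname{Im}z|=\eta$, deterministic $x,y\in\mathbb C^N$ and all $p$,
$$\langle x,(G(z)-m(z))y\rangle\prec N^{-\kappa}|x||y|,\qquad \mathbb P(\|H\|>3)\le C_pN^{-p}.\tag{1}$$
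The first bound is the isotropic local law [BEKYY, Theorem 2.12]. It holds in our moment sense because $\|G\|\le N$. The second follows from [EKYY, Theorem 7.6].

Let $\mathcal G=\{E+\mathrm i\eta:E\in\eta\mathbb Z,\ |E|\le3\}$. For $z\in\mathcal G$,
$$\sum_{j:\,|\lambda_j-\operatorname{Re}z|\le\eta}|\langle x,u_j\rangle|^2\le2\eta\operatorname{Im}\langle x,G(z)x\rangle\prec\eta|x|^2 .$$
Summing over $x=e_1,\dots,e_N$ shows that each such window contains $O_\prec(N^{2\kappa})$ eigenvalues. Since $\kappa$ is arbitrary,
$$\langle x,u_j\rangle\prec N^{-1/2}|x|,\qquad \sup_{E\in\mathbb R}\sum_j\frac1{|\lambda_j-E|+N^{-1}}\prec N.\tag{2}$$

### 2.2. Taylor expansion in one entry

Our functions $F$ are defined on all Hermitian matrices, even when $\beta=1$. We extend the directional derivative $\partial_VF$ complex-linearly to all matrices $V$. Put $\partial_{ab}=\partial_{e_ae_b^T}$, and define the matrix $\nabla F$ by $\partial_VF=\operatorname{Tr}(V\nabla F)$.

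Fix $a,b$, and let $H_\theta$ be $H$ with the entries $h_{ab},h_{ba}$ multiplied by $\theta\in[0,1]$. We will repeatedly use the following remark.

> **(S)** A bound $\Phi(H)\prec\Psi$ that holds for all generalized Wigner matrices also holds for $\Phi(H_\theta)$, uniformly in $\theta$.

Indeed, multiply $h_{ab},h_{ba}$ by an independent variable uniform on $\{\theta,\sqrt{2-\theta^2}\}$. The result $\widetilde H$ is a generalized Wigner matrix with the same $s$ and $t$, and $\mathbb E|\Phi(H_\theta)|^p\le2\,\mathbb E|\Phi(\widetilde H)|^p$.

Define the constant-coefficient operators
$$\mathcal C_{ab}=s_{ab}\partial_{ba}+t_{ab}\partial_{ab},\qquad \mathcal K_{ab}=\tfrac12\mathbb E\big[h_{ab}(h_{ab}\partial_{ab}+h_{ba}\partial_{ba})^2\big].$$
The coefficients of $\mathcal K_{ab}$ are $O(N^{-3/2})$. Let $|\partial^rF|$ be the largest modulus of an $r$-th derivative of $F$ in $\partial_{ab},\partial_{ba}$, and put
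$$\mathrm{Rem}_r=\sup_{\theta\in[0,1]}\mathbb E\big[(|h_{ab}|+N^{-1/2})^{r+1}|\partial^rF(H_\theta)|\big].$$

**Lemma 2.** *Let $F$ be smooth and bounded, with bounded derivatives. For $a\ne b$,*
$$\mathbb E[h_{ab}F]=\mathbb E\,\mathcal C_{ab}F+O(\mathrm{Rem}_2)=\mathbb E\,\mathcal C_{ab}F+\mathbb E\,\mathcal K_{ab}F+O(\mathrm{Rem}_3).$$
*For $a=b$, $\mathbb E[h_{aa}F]=\mathbb E\,\mathcal C_{aa}F+O(\mathrm{Rem}_1)$.*

*Proof.* Taylor expand $F$, $\mathcal C_{ab}F$ and $\mathcal K_{ab}F$ around $H_0$, with integral remainders involving $r$-th derivatives of $F$. The polynomial terms on the two sides have equal expectations, because $h_{ab}$ is centered and independent of $H_0$. For $a=b$, both expectations are $O(\mathrm{Rem}_1)$. ∎

### 2.3. The variance profile

Put $\iota_s=1$ and $\iota_t=2-\beta$. For $v\in\{s,t\}$ write $v_{ab}=\iota_v/N+v^\circ_{ab}$, and let $D^v_a=\sqrt N\operatorname{diag}(v^\circ_{a1},\dots,v^\circ_{aN})$. Then
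$$\sum_bv_{ab}\,e_be_b^T=\frac{\iota_v}NI+N^{-1/2}D_a^v,\qquad \|D_a^v\|=O(N^{-1/2}),\qquad \operatorname{Tr}D^v_a=0\ \text{ if }\iota_v=1.\tag{3}$$
Moreover,
$$\|v^\circ\|\le1-c/2.\tag{4}$$
Indeed, the symmetric matrix $s^\circ$ kills constant vectors. On their orthogonal complement it agrees with $(s_{ab}-c/N)$, which has nonnegative entries and row sums $1-c$. If $\beta=1$, then $t^\circ=s^\circ$. If $\beta=2$, then $t^\circ=t$ is Hermitian with absolute row sums at most $1-c+O(1/N)$.

### 2.4. Overlaps

**Proposition 3.** *Let $A$ be deterministic. If $\operatorname{Tr}A=0$, then $\langle u_j,Au_l\rangle\prec\|A\|_{\rm HS}/N$ for all $j,l$. If $\beta=2$, then $\langle\bar u_j,Au_l\rangle\prec\|A\|_{\rm HS}/N$ with no condition on the trace.*

The proof is in Section 5 and is independent of Sections 3 and 4. Taking for $A$ the traceless part of a projection gives [BL22, Theorem 1.4].

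We say that a spectral function of $H$ has *type* $+$ and that its transpose has *type* $-$. A deterministic matrix standing between two such factors is *regular* if it is traceless, or if $\beta=2$ and the two factors have opposite types. Inside a trace, neighbors are read cyclically. By (3), $D^s_a$ is always regular, and $D_a^t$ is regular between opposite types. For $\beta=1$, regular just means traceless, and all remarks about types can be skipped.

## 3. Approximate rotation invariance

Fix the index $i$ and a number $0<\tau<1/2$. Where $\lambda_i$ is simple, define
$$\Pi=u_iu_i^*,\qquad R=\sum_{j\ne i}\frac{u_ju_j^*}{\lambda_j-\lambda_i},\qquad R_0=N\Pi,\qquad R_l=N^{1-l}R^l\quad(l\ge1).$$
First-order perturbation theory gives $\partial_V\lambda_i=\operatorname{Tr}(\Pi V)$ and $\partial_V\Pi=-RV\Pi-\Pi VR$. Differentiating $R(H-\lambda_i)=I-\Pi$ and $R\Pi=0$ then gives $\partial_VR$. For $l\ge1$ we obtain
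$$\begin{aligned}
\partial_VR_0&=-R_1VR_0-R_0VR_1,\\
\partial_VR_l&=R_{l+1}VR_0+R_0VR_{l+1}+l\operatorname{Tr}(R_0V)R_{l+1}-\sum_{j=1}^lR_jVR_{l+1-j},\\
\partial_V\tfrac1N\operatorname{Tr}R_l&=l\operatorname{Tr}(R_0V)\,\tfrac1N\operatorname{Tr}R_{l+1}-l\operatorname{Tr}(R_{l+1}V).
\end{aligned}\tag{5}$$

To exclude small gaps, let
$$Y=\frac1N\operatorname{Tr}R_2=\sum_{j\ne i}\frac1{N^2(\lambda_j-\lambda_i)^2},$$
with $Y=\infty$ if $\lambda_i$ is not simple. Fix a smooth $\chi:\mathbb R\to[0,1]$ equal to $1$ on $(-\infty,1/2]$ and to $0$ on $[1,\infty)$. Put $\chi_j=\chi^{(j)}(N^{-2\tau}Y)$.

A *monomial* is a product of one factor $\chi_j$ and boundedly many factors of the forms
$$x^TQ_0A_1Q_1\cdots A_rQ_r\,y\quad(r\ge0),\qquad \operatorname{Tr}(A_1Q_1\cdots A_rQ_r)\quad(r\ge1),\qquad \tfrac1N\operatorname{Tr}R_l\quad(l\ge1).$$
Here each $Q$ is some $R_l$ or $R_l^T$, and $j,r,l$ are bounded. The vectors are deterministic with norm $O(1)$. The matrices $A$ are deterministic and regular, with $\|A\|_{\rm HS}=O(1)$. The *weight* of a monomial is the sum of the indices $l$ of all the $R_l$ and $R_l^T$ in these factors. Extended by zero to $\{Y=\infty\}$, a monomial is a smooth bounded function of $H$.

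**Lemma 4.** *Let $\Phi$ be a monomial of weight $\omega$.*

*(a) $\Phi\prec N^{\omega\tau}$.*

*(b) For $|x|,|y|=O(1)$, the derivative $\partial_{xy^T}\Phi$ is a linear combination of $O(1)$ monomials of weight at most $\omega+3$, with bounded coefficients independent of $x,y$. Each contains the vectors and matrices of $\Phi$, one new copy of $x$ and one new copy of $y$. The new $y$ occurs as $y^TR_l\cdots$ or as $\cdots R_l^Ty$, and keeps this form under further differentiation.*

*Proof.* (a) On the support of the cutoff, $|\lambda_j-\lambda_i|\ge N^{-1-\tau}$ for all $j\ne i$. There, by (2), the absolute values of the eigenvalues of $R_l$ sum to $O_\prec(N^{1+l\tau})$. Insert the spectral decomposition of every $Q$. Each matrix $A$ contributes $N^{-1}$ by Proposition 3, and each vector contributes $N^{-1/2}$ by (2). These cancel the factor $N$ from each $Q$.

(b) This is read off from (5), which preserves the types of the neighbors of every deterministic vector and matrix. The weight grows by $3$ if the derivative hits the cutoff, and by $1$ otherwise. ∎

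Let $\Sigma_a=I-2e_ae_a^T$ be the reflection in the $a$-th coordinate.

**Lemma 5 (odd monomials).** *Let $\Phi$ be a monomial of weight $\omega$ with an odd number of marked vectors, all equal to $e_a$. Put*
$$w_a=\sum_x|x_a|+\sum_A\|\Sigma_aA\Sigma_a-A\|_{\rm HS},\tag{6}$$
*where the sums run over the unmarked vectors and all the matrices of $\Phi$. Then*
$$\mathbb E\Phi\prec N^{(\omega+9)\tau}(N^{-1/2}+w_a).$$

*Proof.* We have $R_l(\Sigma_aH\Sigma_a)=\Sigma_aR_l(H)\Sigma_a$. So $\Phi(\Sigma_aH\Sigma_a)$ is obtained from $\Phi(H)$ by replacing each vector $x$ by $\Sigma_ax$ and each matrix $A$ by $\Sigma_aA\Sigma_a$. The marked vectors produce a factor $-1$. Replace the other vectors and the matrices one at a time. Since $\Sigma_aA\Sigma_a-A$ is traceless, multilinearity and Lemma 4(a) give
$$\Phi(\Sigma_aH\Sigma_a)=-\Phi(H)+O_\prec(N^{\omega\tau}w_a).$$

On the other hand, $\Sigma_aH\Sigma_a$ is obtained from $H$ by changing the signs of the $N-1$ pairs $(h_{ab},h_{ba})$, $b\neq a$. Change them one at a time. Every intermediate matrix is a generalized Wigner matrix. At each step, expand both values of $\Phi$ to second order around $h_{ab}=0$. The terms of order zero and two agree, and those of order one have mean zero. The remainders are $O_\prec(N^{-3/2+(\omega+9)\tau})$ by Lemma 4 and (S). Hence
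$$\mathbb E\Phi(\Sigma_aH\Sigma_a)=\mathbb E\Phi(H)+O_\prec(N^{-1/2+(\omega+9)\tau}).$$
Comparing the two displays proves the lemma. ∎

**Proposition 6 (approximate rotation invariance).** *Let $F$ be a sum of $O(1)$ monomials of weight $0$. If $\beta=1$, assume that $F(H^T)=F(H)$ for all Hermitian $H$. Then for deterministic unit vectors $x,y$,*
$$\mathbb E\langle x,[H,\nabla F]\,y\rangle\prec N^{-1/2+18\tau}.$$

*Proof.* Define $w_a$ by (6), using $y$ and all the vectors and matrices of $F$. Since $\sum_a\|\Sigma_aA\Sigma_a-A\|_{\rm HS}^2\le8\|A\|^2_{\rm HS}$, we have $\sum_aw_a^2=O(1)$.

Put $F_b=(\nabla F\,y)_b=\partial_{ye_b^T}F$, so that $\langle x,H\nabla F\,y\rangle=\sum_{a,b}\bar x_ah_{ab}F_b$. For fixed $a$, Lemmas 2 and 4 and (S) give
$$\sum_b\mathbb E[h_{ab}F_b]=\frac1N\sum_b\mathbb E(\partial_{ba}+\iota_t\partial_{ab})F_b+\mathbb EJ_a+\sum_{b\ne a}\mathbb E\,\mathcal K_{ab}F_b+O_\prec(N^{-1+12\tau}),\tag{7}$$
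where $J_a=\sum_b(s^\circ_{ab}\partial_{ba}+t^\circ_{ab}\partial_{ab})F_b$.

*The third moments.* Besides $y$ and the vectors of $F$, each monomial of $\mathcal K_{ab}F_b$ contains two copies of $e_a$ and three copies of $e_b$. Apply Lemma 5 with the index $b$, marking the three copies of $e_b$. This gives
$$\sum_{b\ne a}\mathbb E\,\mathcal K_{ab}F_b\prec N^{-3/2+18\tau}\sum_b(N^{-1/2}+w_b)=O(N^{-1+18\tau}).$$

*The variance profile.* Each monomial of $\partial_{ba}F_b$ or $\partial_{ab}F_b$ contains one new copy of $e_a$ and two new copies of $e_b$. After transposing a factor if necessary, the sum over $b$ joins the two copies of $e_b$ into
$$\sum_bv^\circ_{ab}e_be_b^T=N^{-1/2}D^v_a.$$
This merges two factors or closes one into a trace.

The inserted matrix is regular. For $v=s$ it is traceless. For $v=t$, both copies of $e_b$ come from directions of the form $(\cdot)\,e_b^T$, so by Lemma 4(b) the matrix stands between opposite types.

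Thus $N^{1/2}J_a$ is a bounded combination of monomials of weight at most $6$, each with one marked $e_a$. The diagonal matrix $D_a^v$ contributes nothing to (6). By Lemma 5,
$$\mathbb EJ_a\prec N^{-1/2+15\tau}(N^{-1/2}+w_a).$$

*The main terms.* Multiply (7) by $\bar x_a$ and sum over $a$. Since $\sum_a|x_a|\le N^{1/2}$ and $\sum_a|x_a|w_a=O(1)$,
$$\mathbb E\langle x,H\nabla F\,y\rangle=\langle x,Ty\rangle+O_\prec(N^{-1/2+18\tau}),\qquad T_{aa'}=\frac1N\sum_b\mathbb E(\partial_{ba}+\iota_t\partial_{ab})\partial_{a'b}F.$$
The function $\bar F$ is also a sum of monomials of weight $0$, and $(\nabla F)H=(H\nabla\bar F)^*$. Therefore
$$\mathbb E\langle x,(\nabla F)Hy\rangle=\langle x,T'y\rangle+O_\prec(N^{-1/2+18\tau}),\qquad T'_{aa'}=\frac1N\sum_b\mathbb E(\partial_{a'b}+\iota_t\partial_{ba'})\partial_{ba}F.$$
The first terms of $T$ and $T'$ agree because derivatives commute. The second terms are present only if $\beta=1$. In that case the symmetry of $F$ gives $\partial_{ab}\partial_{a'b}F=\partial_{ba}\partial_{ba'}F$ at every real symmetric $H$. So $T=T'$. ∎

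## 4. Proof of Theorem 1

The following weak gap estimate will remove the cutoff.

**Lemma 7.** *For fixed $0<\delta\le1/2$ and all $j<N$, we have $\mathbb P(\lambda_{j+1}-\lambda_j\le N^{-1-\delta})\prec N^{-\delta}$.*

*Proof.* Call this event $\mathcal E$. Let $H^{(a)}$ be $H$ with row and column $a$ removed. Let $\lambda'\in[\lambda_j,\lambda_{j+1}]$ be its $j$-th eigenvalue, and let $\phi$ be a corresponding unit eigenvector depending only on $H^{(a)}$. Put $h=(h_{ba})_{b\ne a}$ and $u'=(u_j(b))_{b\neq a}$.

Pairing the equation $H^{(a)}u'+u_j(a)h=\lambda_ju'$ with $\phi$ gives
$$|u_j(a)|\,|\langle\phi,h\rangle|\le|\lambda'-\lambda_j|.$$
Let $\mathcal E_a=\{\sqrt N|\langle\phi,h\rangle|\le\sqrt2N^{-\delta}\}$. The coordinates with $|u_j(a)|^2\ge1/(2N)$ carry at least half the mass of $u_j$, so
$$\mathbf 1_{\mathcal E}\le2\sum_a|u_j(a)|^2\,\mathbf 1_{\mathcal E_a}.$$
By (2) and Hölder's inequality, it suffices to show $\mathbb P(\mathcal E_a)\prec N^{-\delta}$.

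Given $H^{(a)}$, the variable $\sqrt N\langle\phi,h\rangle$ is a sum of independent centered terms whose third absolute moments sum to $O(\|\phi\|_\infty)$. Its real or imaginary part has variance at least $c/2$. By the Berry–Esseen theorem,
$$\mathbb P(\mathcal E_a)\le C\big(N^{-\delta}+\mathbb E\|\phi\|_\infty\big).$$
Finally, the diagonal resolvent entries of $H^{(a)}$ are $G_{bb}-G_{ba}G_{ab}/G_{aa}$. They are $O_\prec(1)$ on $\mathcal G$ by (1), since $|m|\ge1/5$ there. The proof of (2) then gives $\|\phi\|_\infty\prec N^{-1/2}$. ∎

Now take $\tau=\varepsilon/40$, $P=\sum_\alpha q_\alpha q_\alpha^*$ and $A=k^{-1/2}(P-\frac kNI)$. Then $A$ is traceless, $\|A\|_{\rm HS}\le1$ and $X=\operatorname{Tr}(R_0A)$. By Proposition 3, $X\prec1$.

For $n\ge0$ and unit vectors $x,y$, real if $\beta=1$, Proposition 6 applies to
$$F=\chi_0\,X^n\operatorname{Tr}(R_0B),\qquad B=xy^*+(2-\beta)\,yx^*.$$
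The map $F\mapsto[H,\nabla F]$ obeys the product and chain rules. From (5) and $(H-\lambda_i)R=I-\Pi$ we get
$$[H,\nabla Y]=0,\qquad [H,\nabla\operatorname{Tr}(R_0B)]=[R_0,B],\qquad [H,\nabla X]=k^{-1/2}[R_0,P].$$
Also $\langle x,[R_0,yx^*]y\rangle=0$, and for our random matrix $\operatorname{Tr}(R_0B)=\frac2\beta\langle y,R_0x\rangle$. Hence
$$\langle x,[H,\nabla F]y\rangle=\chi_0\Big(X^n\big(\langle x,R_0x\rangle-\langle y,R_0y\rangle\big)+\frac{2n}{\beta\sqrt k}X^{n-1}\langle x,[R_0,P]y\rangle\langle y,R_0x\rangle\Big),$$
where the last term is absent if $n=0$.

Average this over $y=e_1,\dots,e_N$, sum over $x=q_1,\dots,q_k$, and divide by $\sqrt k$. With $\rho=\langle u_i,Pu_i\rangle$ we have $\operatorname{Tr}(P[\Pi,P]\Pi)=\rho^2-\rho$. So Proposition 6 gives
$$\mathbb E\Big[\chi_0\Big(X^{n+1}-\frac{2n}\beta X^{n-1}\,\frac Nk(\rho-\rho^2)\Big)\Big]\prec\sqrt{k/N}\,N^{18\tau}\le N^{-\varepsilon/20}.\tag{8}$$
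Here $\frac Nk\rho=1+k^{-1/2}X$, and hence $\frac Nk\rho^2\prec k/N\le N^{-\varepsilon}$.

If the gaps adjacent to $\lambda_i$ exceed $N^{-1-\tau/2}$, then by (2),
$$Y\le4N^\tau\sum_j(N|\lambda_j-\lambda_i|+1)^{-1}\prec N^\tau.$$
So Lemma 7 gives $\mathbb P(\chi_0\ne1)\prec N^{-\tau/2}$. Since $X\prec1$, Hölder's inequality lets us remove $\chi_0$ from (8):
$$\mathbb EX^{n+1}=\frac{2n}\beta\big(\mathbb EX^{n-1}+k^{-1/2}\,\mathbb EX^n\big)+O_\prec(N^{-\varepsilon/80}).$$

The variable $S=\sum_\alpha|g_\alpha|^2$ has a Gamma distribution, and integration by parts gives $\mathbb E[(S-k)f(S)]=\frac2\beta\mathbb E[Sf'(S)]$ for polynomials $f$. So the moments of $\xi=(S-k)/\sqrt k$ satisfy the same recursion with no error. Induction on $n$ proves the bound in Theorem 1. As $k\to\infty$, the recursion becomes that of the moments of $\mathcal N(0,2/\beta)$. ∎

## 5. Proof of Proposition 3

Fix $\kappa,\eta$ as in (1) and put $\psi=N^{-\kappa}=(N\eta)^{-1/2}$. In this section a *resolvent* $G_j$ is $G(z_j)$ or $G(z_j)^T$, with $z_j$ as in (1). We write $m_j=m(z_j)$ and $|G|=(G^*G)^{1/2}$.

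Call a deterministic matrix *small* if it equals $A'+A''$ with $\|A'\|_{\rm HS}=O(\psi)$ and $\|A''\|=O(N^{-1/2})$. The matrices $D^v_a$ and $N^{-1/2}I$ are small, and every small matrix has Hilbert–Schmidt norm $O(1)$. By (2) and $\|G\|\le1/\eta$, for deterministic $x$ and small $B$,
$$\big||G|^{1/2}x\big|\prec|x|,\qquad \big\||G|^{1/2}B\big\|_{\rm HS}\prec1,\qquad \big\||G|^{1/2}B\big\|\prec\psi.\tag{9}$$

For $\Lambda\ge1$, let $\mathcal H(\Lambda)$ be the statement that, for all generalized Wigner matrices, all resolvents and all small regular $A_1,A_2$,
$$\operatorname{Tr}(G_1A_1)\prec\Lambda_1:=\psi^{-1/2}\Lambda,\qquad \operatorname{Tr}(G_1A_1G_2A_2)\prec\Lambda_2:=\Lambda^2.$$
A small matrix has trace norm $O(\sqrt N)$, so singular value decomposition and (1) give $\mathcal H(\sqrt N)$. We will show that
$$\mathcal H(\Lambda)\ \text{ and }\ \Lambda\ge\psi^{-1}\quad\Longrightarrow\quad\mathcal H(\psi^{1/12}\Lambda).\tag{10}$$

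### 5.1. Consequences of $\mathcal H(\Lambda)$

A *chain of degree* $r\ge0$ is a product $G_0A_1G_1\cdots A_rG_r$ in which the $A_j$ are small and regular.

**Lemma 8.** *Assume $\mathcal H(\Lambda)$. Let $L,L'$ be chains of degrees $r,r'$, and let $B$ be small.*

*(a) If $A$ is small and regular between $G_1$ and $G_2$, then $\||G_1|^{1/2}A|G_2|^{1/2}\|_{\rm HS}\prec\Lambda$.*

*(b) $\langle x,Ly\rangle\prec\Lambda^r|x||y|$ for deterministic $x,y$.*

*(c) If $r\ge1$, then $N^{-1/2}\sum_a|(LB)_{aa}|\prec\psi\Lambda^r$. In particular, $N^{-1}\operatorname{Tr}L\prec\psi\Lambda^r$.*

*(d) Let $v\in\{s,t\}$. Suppose that $D_a^v$ is regular in $LD_a^vL'$ and, if $\iota_v=1$, that $B$ is regular in $L'BL$. Then*
$$\sum_{a,b}v_{ab}L_{ab}(L'B)_{ba}\prec\begin{cases}\Lambda&\text{if }r=r'=0,\\ \psi\Lambda^{r+r'+1}&\text{otherwise.}\end{cases}$$

*Proof.* (a) On the event $\|H\|\le3$,
$$|G(z)|\le\sum_{z'\in\mathcal G}\frac{4\eta}{|\operatorname{Re}z'-z|}\operatorname{Im}G(z').$$
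To see this, keep for each eigenvalue one grid point whose real part is within $\eta$ of it. The coefficients sum to $O(\log N)$. Apply this inequality, or its transpose, to both factors in $\operatorname{Tr}(|G_1|A|G_2|A^*)$. Then write $\operatorname{Im}G=(G-G^*)/(2\mathrm i)$ and use $\mathcal H(\Lambda)$.

For the other parts, write each resolvent as $|G|^{1/2}U|G|^{1/2}$ with $U$ unitary. Then $L=|G_0|^{1/2}K|G_r|^{1/2}$, where $K$ is unitary if $r=0$, and $\|K\|_{\rm HS}\prec\Lambda^r$ if $r\ge1$ by (a). Together with (9), this gives (b), and also
$$\big\|K|G_r|^{1/2}B\big\|_{\rm HS}+N^{-1/2}\big\||G_0|^{1/2}K\big\|_{\rm HS}\prec\begin{cases}1&\text{if }r=0,\\ \psi\Lambda^r&\text{if }r\ge1.\end{cases}\tag{11}$$

(c) By Cauchy–Schwarz, $\sum_a|(LB)_{aa}|\le\||G_0|^{1/2}\|_{\rm HS}\,\|K|G_r|^{1/2}B\|_{\rm HS}\prec N^{1/2}\psi\Lambda^r$.

(d) By (3), the sum equals
$$\frac{\iota_v}N\operatorname{Tr}(L'BL)+N^{-1/2}\sum_a(LD^v_aL'B)_{aa}.$$
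Part (c) bounds the first term. Write $L'=|G_0'|^{1/2}K'|G'_{r'}|^{1/2}$. By Cauchy–Schwarz, the second term has modulus at most
$$N^{-1/2}\big\||G_0|^{1/2}K\big\|_{\rm HS}\cdot\max_a\big\||G_r|^{1/2}D_a^v|G'_0|^{1/2}\big\|\cdot\big\|K'|G'_{r'}|^{1/2}B\big\|_{\rm HS}.$$
Now use (a) and (11). ∎

### 5.2. Proof of (10)

For $d\in\{1,2\}$, let $Z=\operatorname{Tr}(MA_d)$, where $M=G_1$ if $d=1$ and $M=G_1A_1G_2$ if $d=2$. It suffices to prove $Z\prec\psi^{1/6}\Lambda_d$.

Since $H^T$ is also a generalized Wigner matrix, we may assume that $G_1$ has type $+$. Let $(v,v')=(s,t)$ if $G_d$ has type $+$, and $(v,v')=(t,s)$ otherwise. Regularity between $G_d$ and $G_1$ then means "traceless if $\iota_v=1$".

**Step 1: a modified test matrix.** Define $\mathcal V[B]=N^{-1/2}\sum_aB_{aa}D_a^v$. By (4), $\|\mathcal V[B]\|_{\rm HS}\le(1-c/2)\|B\|_{\rm HS}$. So the equation
$$B-m_1m_d\,\mathcal V[B]=A_d\tag{12}$$
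has a solution with $\|B\|_{\rm HS}=O(1)$. In particular, $\sum_a|Be_a|=O(\sqrt N)$. By (3), $\|\mathcal V[B]\|=O(N^{-1/2})$, and $\mathcal V[B]$ is traceless if $\iota_v=1$. Thus $B$ is small and is regular between $G_d$ and $G_1$.

**Step 2: a self-consistent equation.** Let $\Gamma=\sum_{a,b}\mathcal C_{ab}(MB)_{ba}$. From $\partial_VG=-GVG$,
$$\begin{aligned}
-\Gamma={}&\sum_{a,b}s_{ab}(G_1)_{bb}(MB)_{aa}+\sum_{a,b}t_{ab}(G_1^T)_{ab}(MB)_{ba}\\
&+\mathbf 1_{d=2}\Big(\sum_{a,b}v_{ab}M_{bb}(G_2B)_{aa}+\sum_{a,b}v'_{ab}(M^T)_{ab}(G_2B)_{ba}\Big).
\end{aligned}$$

Lemma 8(d) applies to the second and fourth sums. For $\beta=1$, all the relevant matrices are traceless. For $\beta=2$, we have $\iota_t=0$, the matrix $D^t_a$ only arises between $G_1^T$ and a resolvent of type $+$, and in the fourth sum $B$ stands between $G_2$ and $G_2^T$. So these two sums are $O_\prec(\psi^{1/2}\Lambda_d)$.

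By (3), the first and third sums are, respectively,
$$\frac1N\operatorname{Tr}G_1\,\operatorname{Tr}(MB)+N^{-1/2}\sum_a\operatorname{Tr}(G_1D_a^s)(MB)_{aa},\tag{13}$$
$$\frac{\iota_v}N\operatorname{Tr}M\,\operatorname{Tr}(G_2B)+N^{-1/2}\sum_a\operatorname{Tr}(MD_a^v)(G_2B)_{aa}.\tag{14}$$
The first term of (13) is $m_1\operatorname{Tr}(MB)+O_\prec(\psi\Lambda_d)$, by (1) and $\mathcal H(\Lambda)$. If $d=2$, the second term of (13) and the first term of (14) are $O_\prec(\psi\Lambda\Lambda_1)=O_\prec(\psi^{1/2}\Lambda_2)$, by Lemma 8(c) and $\mathcal H(\Lambda)$. For either value of $d$, the one remaining term is
$$N^{-1/2}\sum_a\operatorname{Tr}(MD_a^v)(G_dB)_{aa}=m_d\operatorname{Tr}(M\mathcal V[B])+O_\prec(\psi\Lambda_d),$$
where we used $(G_dB)_{aa}=m_dB_{aa}+O_\prec(\psi|Be_a|)$.

Next, $HG_1=I+z_1G_1$ gives $\operatorname{Tr}(HMB)=z_1\operatorname{Tr}(MB)+O_\prec(1)$. Indeed, the extra term is $\operatorname{Tr}B=0$ if $d=1$. If $d=2$ it is $\operatorname{Tr}(G_2BA_1)$, and $BA_1$ has trace norm $O(1)$.

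Combining these estimates with $z_1+m_1=-1/m_1$ and (12), we obtain
$$Z=-m_1\big(\operatorname{Tr}(HMB)-\Gamma\big)+O_\prec(\psi^{1/2}\Lambda_d).\tag{15}$$

**Step 3: moments.** Fix an integer $p\ge2$. Put $W=Z^{p-1}\bar Z^p$ and $\sigma=\|Z\|_{L^{2p}}+N^{-1/2}\Lambda_d$, so that $\sigma\prec\Lambda_d$. Lemma 2, applied to $(MB)_{ba}W$ for each pair $a,b$, gives
$$\mathbb E\big[(\operatorname{Tr}(HMB)-\Gamma)W\big]=\mathbb E\sum_{a,b}(MB)_{ba}\,\mathcal C_{ab}W+O\Big(\sum_{a\ne b}\mathrm{Rem}_2+\sum_{a=b}\mathrm{Rem}_1\Big).\tag{16}$$

Each of $\partial_{ba}Z$ and $\partial_{ba}\bar Z$ is a sum of $d$ terms $-L_{ab}$, where $L$ is a chain of degree $d$ that begins and ends with type $+$. The corresponding terms for $\partial_{ab}$ are $-(L^T)_{ab}$. So Lemma 8(d) applies, and gives
$$\sum_{a,b}\big(s_{ab}L_{ab}+t_{ab}(L^T)_{ab}\big)(MB)_{ba}\prec\psi\Lambda^{2d}\le\psi\Lambda_d^2.$$
By Hölder's inequality, the first term on the right of (16) is $O_\prec(\psi\Lambda_d^2\sigma^{2p-2})$.

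For the remainders we use Lemma 8(b). The first two derivatives of $Z$ and $\bar Z$ are $O_\prec(\Lambda_d)$. The entry $(MB)_{ba}$ and its first two derivatives are $O_\prec(\Lambda^{d-1}|Be_a|)$, and $\Lambda^{d-1}\le\psi\Lambda_d$ because $\Lambda\ge\psi^{-1}$. By (S), these bounds also hold at $H_\theta$. Integrating in $\theta$ gives $Z(H_\theta)-Z(H)\prec N^{-1/2}\Lambda_d$, so $\|Z(H_\theta)\|_{L^{2p}}\prec\sigma$. By Hölder's inequality, the remainders in (16) sum to
$$O_\prec\Big(\psi\Lambda_d^3\sigma^{2p-3}\sum_a\big(N\cdot N^{-3/2}+N^{-1}\big)|Be_a|\Big)=O_\prec\big(\psi\Lambda_d^3\sigma^{2p-3}\big).$$

Now multiply (15) by $W$ and take expectations. Using $\sigma\prec\Lambda_d$, we get
$$\mathbb E|Z|^{2p}\prec\psi^{1/2}\Lambda_d^3\,\sigma^{2p-3}.$$
Either $\|Z\|_{L^{2p}}\le N^{-1/2}\Lambda_d$, or $\sigma\le2\|Z\|_{L^{2p}}$ and the last display gives $\|Z\|_{L^{2p}}^3\prec\psi^{1/2}\Lambda_d^3$. Since $p$ is arbitrary, $Z\prec\psi^{1/6}\Lambda_d$. This proves (10).

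### 5.3. Conclusion

Starting from $\mathcal H(\sqrt N)$, at most $\lceil6/\kappa\rceil$ applications of (10) give $\mathcal H(\psi^{-1})$.

Let $A$ be traceless with $\|A\|_{\rm HS}=1$. Then $\psi A$ is small. On the event $\|H\|\le3$, every eigenvalue is within $2\eta$ of a point of $\mathcal G$. So Lemma 8(a) gives
$$|\langle u_j,Au_l\rangle|\le2\eta\max_{z_1,z_2\in\mathcal G}\big\||G(z_1)|^{1/2}A|G(z_2)|^{1/2}\big\|_{\rm HS}\prec\eta\psi^{-2}=N^{-1+4\kappa}.$$
If $\beta=2$, replacing $G(z_1)$ by $G(z_1)^T$ gives the same bound for $\langle\bar u_j,Au_l\rangle$, with no trace condition. Since $\kappa$ is arbitrary, Proposition 3 follows. ∎
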